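\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}{Question}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ds}{\mathrm{dist}}
\newcommand{\ov}{\overline}

\title{On classes of graphs with sublinear boolean-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum Weighted Dominating Set (MWDS) is solvable in polynomial time given a
decomposition of boolean-width $O(\log n)$. We show that a far weaker bound is
enough for approximation. MWDS has a deterministic quasi-polynomial time
approximation scheme (QPTAS) on every hereditary class of boolean-width
$O(n^{1-\gamma})$, $\gamma>0$, and no decomposition is needed. This follows from a
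general theorem: weighted set cover has a QPTAS whenever the induced subgraphs of
maximum degree three of the incidence graph have strongly sublinear tree-width.
The theorem also gives a QPTAS for weighted domination in disk and pseudo-disk
graphs, weighted hitting set for pseudo-disks, weighted distance domination with
arbitrary radii in minor-free graphs, and weighted terrain guarding.

We further show that on the same hereditary classes every vertex partitioning
problem is solvable exactly in time $2^{O(k)}n^{O(1)}$, given a decomposition of
boolean-width $k$. On arbitrary graphs we lower the known exponent $O(k^2)$ to
$O(k\log k)$, which is optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Domination problems are hard on general graphs, and much work has gone into finding
the graph classes on which they become tractable. Algorithms for single classes
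usually depend on a geometric model. A width parameter can replace many of them by
one algorithm, together with a bound on the width of each class.

Belmonte and Vatshelle \cite{BV} did this with boolean-width \cite{BTV11}. They
showed that interval graphs, permutation graphs, convex graphs and several other
classes have boolean-width $O(\log n)$, which explains why MWDS is polynomial on
all of them. They also asked whether MWDS can be tractable when the width is
larger. Their method has three limits. It says little once the width is polynomial
in $n$. It needs a decomposition. Finally, for the vertex partitioning problems of
Telle and Proskurowski \cite{TP} it needs a separate analysis of each class, because
the general running time is $2^{O(k^2)}n^{O(1)}$ \cite{Adler,BTV13}.

Our main result removes the first two limits for approximation. On every hereditary
class of boolean-width $O(n^{1-\gamma})$, MWDS can be approximated within
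$1+\varepsilon$ in time $2^{(\log n/\varepsilon)^{O(1)}}$. These classes include
those of \cite{BV} and all hereditary classes with strongly sublinear separators.
Exact polynomial algorithms cannot be expected here, since planar graphs are
included. The result is a case of Theorem~\ref{main}, which applies to any weighted
covering problem with bounded demands. Its only hypothesis is that the
\emph{subcubic induced subgraphs} of the incidence graph have strongly sublinear
tree-width. The incidence graph itself may be dense.

Weights have been the main obstacle in approximating covering problems. Baker's
method \cite{Baker} handles them on planar graphs. On wider classes the known schemes
mostly use local search and are unweighted. This is so for domination in classes
with strongly sublinear separators \cite{HQ}, in disk graphs \cite{GP} and in
pseudo-disk graphs \cite{RR}. With weights, constant factors are known for
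pseudo-disk graphs \cite{Aronov} and for terrain guarding \cite{Elb}. Following
Adamaszek and Wiese \cite{AW}, planar separators have given a QPTAS for weighted
covering of points by pseudo-disks \cite{MRR} and for weighted covering by balls in
planar graphs \cite{PLW}. Theorem~\ref{main} contains these two results. To our
knowledge it gives the first approximation schemes for the weighted versions of
domination in classes with strongly sublinear separators, domination in disk
graphs, hitting set for pseudo-disks, terrain guarding, and covering by balls of
arbitrary radii in minor-free graphs.

The closest general result is a recent QPTAS of Bonnet and Chang \cite{BC} for
Maximum Weight Independent Set, on hereditary classes whose $m$-edge graphs have
balanced separators of size $O(m^{1-\gamma})$. That condition on the graph does not
suffice for domination: split graphs satisfy it and encode arbitrary set cover
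instances. We therefore work in the incidence graph and branch on one of its sides
only. The potential that controls the branching is adapted from Pilipczuk,
Pilipczuk and Rz\k{a}\.zewski \cite{PPR}. Building an induced minor from random
paths is an idea of Korhonen and Lokshtanov \cite{KL}.

The same hypothesis removes the third limit. On a hereditary class of
boolean-width $O(n^{1-\gamma})$, every vertex partitioning problem is solvable in
time $2^{O(k)}n^{O(1)}$ given a decomposition of width $k$ (Theorem~\ref{exact}).
Given a decomposition, these problems are thus polynomial on \emph{every}
hereditary class of logarithmic boolean-width. Without heredity, logarithmic width
gives time $n^{O(\log\log n)}$, and this cannot be improved unless the Exponential
Time Hypothesis (ETH) fails (Theorem~\ref{lowexact}).

\section{Framework}

A class of graphs is \emph{hereditary} if it is closed under taking induced
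subgraphs. A graph is \emph{subcubic} if its maximum degree is at most three. Two
vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
We write $\tw$ for tree-width and $\ov A$ for $V(G)\setminus A$.

\begin{defi}[Boolean-width \cite{BTV11}]
A decomposition of $G$ is a tree whose internal nodes have degree three and whose
leaves are the vertices of $G$. Each tree edge defines a cut $(A,\ov A)$, whose
value is $\log_2|\{N(X)\cap\ov A: X\subseteq A\}|$. The width of a decomposition is
the largest value of its cuts. The boolean-width of $G$ is the least width of a
decomposition.
\end{defi}

The value of a cut is symmetric in $A$ and $\ov A$ \cite{BTV11}. If the edges across
a cut contain an induced matching of size $j$, in the bipartite graph formed by
these edges, then its value is at least $j$. Boolean-width is at most tree-width
plus one \cite{Adler}.

\begin{defi}
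A \emph{covering instance} has a set $X$ of variables with weights $w(x)\ge0$, a set
$Y$ of constraints with integer demands $b_y\ge1$, and integer coefficients
$a_{yx}\ge0$. A solution is a set $D\subseteq X$ with $\sum_{x\in D}a_{yx}\ge b_y$
for all $y\in Y$. We seek a solution of minimum weight. The \emph{incidence graph}
is the bipartite graph on $X\cup Y$ in which $xy$ is an edge when $a_{yx}>0$.
\end{defi}

Weighted set cover is the case where all demands are $1$. The following problems
are also covering problems.

\begin{defi}
Let $r,t\ge1$ and $0\le s\le t$. A set $D\subseteq V(G)$ is
\emph{$(r,s,t)$-dominating} if every vertex of $D$ has at least $s$ other vertices
of $D$ within distance $r$, and every vertex outside $D$ has at least $t$.
\end{defi}

To model this, give each vertex $v$ a variable $v^+$ and a constraint $v^-$ of
demand $t$. The coefficient of $u^+$ in $v^-$ is $1$ if $0<\ds(u,v)\le r$, is $t-s$
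if $u=v$, and is $0$ otherwise. MWDS is the case $(1,0,1)$. Total domination,
$t$-domination and distance-$r$ domination are other cases.

\begin{defi}
Let $c>0$ and $0<\gamma<1$. A graph is \emph{$(c,\gamma)$-separable} if each of its
subcubic induced subgraphs $F$ satisfies $\tw(F)\le c|V(F)|^{1-\gamma}$. A family of
covering instances is \emph{separable} if its incidence graphs are
$(c,\gamma)$-separable for some fixed $c$ and $\gamma$.
\end{defi}

\section{Upper Bounds for Graph Classes}\label{upper}

\subsection{Graphs of sublinear boolean-width}

\begin{thm}\label{boolsep}
Let $\mathcal C$ be a hereditary class of boolean-width $O(n^{1-\gamma})$, and fix
$r,s,t$. The instances of $(r,s,t)$-domination on $\mathcal C$ are separable.
\end{thm}

\begin{proof}
Let $G\in\mathcal C$, and let $F$ be a subcubic induced subgraph of the incidence
graph, with $m$ vertices. Let $W$ consist of the vertices of $G$ that have a copy in
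$F$, together with a shortest $u$--$v$ path for each edge $u^+v^-$ of $F$. Then
$|W|\le2rm$. Let $G'$ be the $r$-th power of $G[W]$. For $u\ne v$, two vertices
$u^+,v^-$ of $F$ are adjacent exactly when $uv\in E(G')$.

Take an optimal decomposition of $G[W]$. Let $(A,\ov A)$ be one of its cuts and let
$X\subseteq A$. Write $X_j$ and $Y_j$ for the vertices of $A$ and of $\ov A$ within
distance $j$ of $X$ in $G[W]$. Then $Y_0=\emptyset$ and
$Y_{j+1}=(N[Y_j]\cup N(X_j))\cap\ov A$. So $Y_r$ is determined by the $r$ sets
$N(X_j)\cap\ov A$ with $j<r$. The same tree is therefore a decomposition of $G'$
of width at most $k=O(r(rm)^{1-\gamma})$.

In a subcubic graph, an edge meets or is adjacent to at most $12$ other edges. If
$F$ had more than $13k$ edges $u^+v^-$ with $u\in A$ and $v\in\ov A$, a greedy choice
would give an induced matching of more than $k$ such edges. The cut would then have
value more than $k$ in $G'$. By symmetry, at most $26k$ edges of $F$ cross each cut.

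Route each edge $u^+v^-$ of $F$ along the tree path from $u$ to $v$, and put its ends
in the bag of every node on that path. Also put the copies of $v$ in the bag of the
leaf $v$. This is a tree decomposition of $F$. At most $39k$ edges pass through an
internal node, and a leaf bag has at most $8$ vertices. Hence
$\tw(F)\le78k+8=O(m^{1-\gamma})$.
\end{proof}

\subsection{Pseudo-disk graphs}

\begin{defi}
A \emph{support} for a set $X'$ of variables is a graph on $X'$ in which, for every
constraint $y$, the set $N(y)\cap X'$ is empty or induces a connected subgraph.
\end{defi}

\begin{lem}\label{support}
If every set $X'$ of variables has a support of tree-width $O(|X'|^{1-\gamma})$,
then the instances are separable.
\end{lem}

\begin{proof}
Let $F$ be a subcubic induced subgraph with sides $X'$ and $Y'$. We may assume that
it has no isolated vertices. Take a tree decomposition of a support for $X'$, and
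add each $y\in Y'$ to every bag that contains a neighbour of $y$. These bags form a
subtree, because $N(y)\cap X'$ is connected in the support. We obtain a tree
decomposition of $F$ whose bags are at most four times as large.
\end{proof}

A family of connected regions in the plane is \emph{non-piercing} if the difference
of any two members is connected. Disks and pseudo-disks are examples. We assume
general position, and we treat points as very small disks.

\begin{thm}\label{disks}
Let the variables form a non-piercing family and let the constraints form a
non-piercing family, a variable being incident to the constraints that it
intersects. Such instances are separable.
\end{thm}

\begin{proof}
Raman and Ray \cite{RR} proved that for any two finite non-piercing families $X'$
and $Y$, there is a planar graph on $X'$ in which the regions meeting any given
$y\in Y$ induce a connected subgraph. This support has tree-width $O(\sqrt{|X'|})$,
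so Lemma~\ref{support} applies.
\end{proof}

Taking the same family on both sides gives domination in pseudo-disk graphs. Taking
points on one side gives set cover or hitting set.

\subsection{Balls in minor-free graphs}

\begin{thm}\label{balls}
Let $G$ be a connected graph with positive edge lengths that excludes a fixed minor.
Let the variables be balls of $G$ with arbitrary radii, and let the constraints be
vertices, each incident to the balls containing it. Such instances are separable.
\end{thm}

\begin{proof}
We use Voronoi cells, as is standard in planar facility location \cite{MP}. Let $X'$
be a nonempty set of balls. For a ball $x$ with centre $c_x$ and radius $r_x$, put
$f_x(v)=\ds(c_x,v)-r_x$. The \emph{owner} of a vertex $v$ is the ball of $X'$ that
minimises $f_x(v)$, with ties broken by a fixed order. If $x$ owns $v$, then it owns
every vertex of a shortest path from $c_x$ to $v$. So the vertices owned by a ball
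form a connected set. Contract these sets, and attach each ball $x$ that owns
nothing as a leaf to the owner of $c_x$. The resulting graph on $X'$ excludes a fixed
minor, so it has tree-width $O(\sqrt{|X'|})$ \cite{AST}.

Let $x\in X'$ contain $y$. Let $v$ lie on a shortest path from $c_x$ to $y$, and let
$x'$ be its owner. Then
$f_{x'}(y)\le f_x(v)+\ds(v,y)=f_x(y)\le0$, so $x'$ contains $y$. Thus $x$ is joined to
the owner of $y$ through balls containing $y$. The graph is a support, and
Lemma~\ref{support} applies.
\end{proof}

\subsection{Terrains}

A \emph{terrain} is an $x$-monotone polygonal chain. Two points on it see each other
if the segment between them is nowhere below the chain.

\begin{thm}\label{terrain}
Let the variables be distinct guard positions on a terrain and the constraints
distinct points on it, with incidence given by visibility. Such instances are
separable.
\end{thm}

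\begin{proof}
Let $F$ be a subcubic induced subgraph with $m$ vertices. Place its vertices on a
line in the order of the terrain. Draw an edge as an arc above the line if its guard
comes first, and below the line otherwise. Suppose that $ac$ and $bd$ cross, where
$a<b<c<d$. Then one of $a,d$ is a guard and the other is a constraint. If the four
positions are distinct, then $a$ sees $d$ by the order claim of \cite{BKM}, so
$ad\in E(F)$. Hence two crossing edges have ends that are adjacent or share a
position, and each edge has $O(1)$ crossings.

Turning the crossings into vertices gives a planar graph with $O(m)$ vertices and
tree-width $O(\sqrt m)$. In each bag, replace every crossing by the four ends of its
two edges. This gives $\tw(F)=O(\sqrt m)$.
\end{proof}

\section{Covering problems}

\begin{thm}\label{main}
Fix $c$ and $\gamma$. There is a deterministic algorithm that takes
$0<\varepsilon\le1$ and a feasible covering instance with demands at most $d$, whose
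incidence graph has $n$ vertices and is $(c,\gamma)$-separable. It returns a solution
of weight at most $1+\varepsilon$ times the optimum, in time
\[
2^{O\left(d\log(2d)\,\varepsilon^{-2/\gamma}\,\log^{4/\gamma+3}n\right)}
\]
times a polynomial in the input length.
\end{thm}

The algorithm branches on variables until no ball of polylogarithmic radius contains
many constraints. It then splits the constraints between two distance layers, as in
\cite{Baker}, and recurses on both parts.

There is a constant $\alpha>0$ such that for every even $m\ge4$ some cubic graph on
$m$ vertices has tree-width at least $\alpha m$; expanders have this property
\cite{GM}. Put
\[
\Delta=\lfloor\log_{8/7}n\rfloor+1,\qquad h=\lceil2\Delta/\varepsilon\rceil,\qquad
R=h\lceil\log_2n\rceil,\qquad L=4R+1 .
\]
Let $m\ge4$ be the least even integer with $\alpha m>c(6mL)^{1-\gamma}$, and put
$\theta=1/(36m^2L)$. Then $L=O(\varepsilon^{-1}\log^2n)$ and $mL=O(L^{1/\gamma})$.
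These numbers stay fixed during the recursion.

We use three operations on instances.
\begin{itemize}
\item To \emph{discard} a variable $x$, delete it.
\item To \emph{take} $x$, put it in the solution, subtract $a_{yx}$ from each demand
$b_y$, and delete $x$ and all constraints whose demand is no longer positive.
\item To \emph{restrict} to a set of constraints, delete the other constraints and
keep all variables.
\end{itemize}
Each operation replaces the incidence graph by an induced subgraph, so it stays
$(c,\gamma)$-separable. From now on $H$ is the current incidence graph and $Y$ is the
current set of constraints. For $y\in Y$, let $B_j(y)$ be the set of constraints
within distance $2j$ of $y$ in $H$.

\begin{defi}
A \emph{short path} is a path of $H$ with at most $L$ vertices whose ends are
constraints. A single constraint counts as a short path. The \emph{mass} of a short
path is the product of the current demands of its constraints. A variable
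\emph{touches} a short path if it is adjacent to one of its constraints.
\end{defi}

Any two constraints of a set $Z=B_R(y)$ are joined by a short path. To draw a
\emph{random path of $Z$}, choose $s,t\in Z$ uniformly and independently. Then choose
a short $s$--$t$ path with probability proportional to its mass.

\begin{lem}\label{heavy}
If the current instance is feasible and $Z=B_R(y)$, then some variable touches a
random path of $Z$ with probability at least $\theta$.
\end{lem}

\begin{proof}
Suppose not. We construct a subcubic induced subgraph of $H$ whose tree-width is too
large.

\emph{Two random paths.} For a short path $P$, let $X(P)$ be its set of variables. If
$P$ is a single constraint, let $X(P)$ consist of one of its neighbours, which exists
by feasibility. Then $|X(P)|\le L$, and every constraint of $P$ has a neighbour in
$X(P)$. If two short paths $P,P'$ are not anticomplete, then a member of $X(P)$ touches
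$P'$ or a member of $X(P')$ touches $P$. So two independent random paths fail to be
anticomplete with probability less than $2L\theta$.

\emph{Embedding an expander.} Let $\Gamma$ be a cubic graph on $m$ vertices with
$\tw(\Gamma)\ge\alpha m$. Obtain $\Gamma'$ by replacing each edge with a path of four
edges, so that $\Gamma'$ has $6m$ edges. Map the vertices of $\Gamma'$ to independent
uniform elements of $Z$. For each edge $e$, independently choose a short path $P_e$
between the images of its ends, with probability proportional to mass. If $e$ and $f$
have no common end, then $P_e$ and $P_f$ are independent random paths of $Z$. There
are fewer than $18m^2$ such pairs, and $18m^2\cdot2L\theta=1$. So we can fix a choice
in which $P_e$ and $P_f$ are anticomplete for all such pairs. The paths contain at
most $6mL$ vertices in total.

\emph{Connectors.} For $a\in V(\Gamma)$, let $Z_a$ be the union of the three paths
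$P_e$ with $e$ incident to $a$. For $ab\in E(\Gamma)$, let $C_{ab}$ be the union of the
paths of its two middle edges. All these sets are connected. The sets $Z_a$ are
pairwise anticomplete, and so are the sets $C_{ab}$. The set $C_{ab}$ meets $Z_a$ and
$Z_b$, and is anticomplete to every other $Z_{a'}$. One of the two paths forming
$C_{ab}$ is anticomplete to $Z_a$ and the other to $Z_b$. Hence no vertex of $C_{ab}$
lies in both $N[Z_a]$ and $N[Z_b]$.

Let $Q_{ab}$ be a shortest path in $H[C_{ab}]$ from $N[Z_a]$ to $N[Z_b]$. It is induced
and has at least two vertices. Its first vertex $p_{ab}$ is its only vertex in
$N[Z_a]$, and so $p_{ab}\notin Z_a$. The same holds for its last vertex $p_{ba}$ and
the set $Z_b$.

\emph{Branch sets.} In a connected bipartite graph, any three vertices $p,p',p''$ lie
in an induced tree with no other leaves. To see this, take a shortest $p$--$p'$ path
$P$. If it contains $p''$, we are done. Otherwise take a shortest path $Q$ from $p''$
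to a vertex $v$ with a neighbour on $P$. Delete the vertices of $P$ strictly between
the first and the last neighbour of $v$. These two neighbours are equal or
non-adjacent, so $Q$ and the rest of $P$ induce the required tree.

Apply this to the three vertices $p_{ab}$ at $a$, in the graph that they induce
together with $Z_a$, and call the resulting tree $T_a$. It has at most three leaves.
So it is subcubic, and each $p_{ab}$ has degree at most two in it. The trees $T_a$ and
the paths $Q_{ab}$ together form a subcubic induced subgraph $F$ of $H$ that has
$\Gamma$ as a minor. Hence
$\alpha m\le\tw(F)\le c(6mL)^{1-\gamma}$, contrary to the choice of $m$.
\end{proof}

A variable is \emph{split} by $Y'\subseteq Y$ if it has neighbours both in $Y'$ and in
$Y\setminus Y'$. The next lemma uses the ball growing argument of Awerbuch \cite{Awe}.

\begin{lem}\label{cuts}
Suppose that $|Y|\le N\le n$ and that $|B_R(y)|<N/8$ for all $y\in Y$. In polynomial
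time we can find sets $Y_0,\dots,Y_{h-1}\subseteq Y$ such that
\begin{enumerate}
\item $|Y_i|\le7N/8$ and $|Y\setminus Y_i|\le7N/8$ for every $i$, and
\item each variable is split by $Y_i$ for at most one index $i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|Y|\le7N/8$, let all the sets be empty. Otherwise start with $W=Y$ and repeat the
following until $W$ is empty. Pick $y\in W$, and let $j\ge0$ be least with
\[
|W\cap B_{(j+1)h}(y)|\le2\,|W\cap B_{jh}(y)| .
\]
Call $W\cap B_{jh}(y)$ a cluster, and remove $B_{(j+1)h}(y)$ from $W$.

We always have $j\le\log_2n$, so each cluster has fewer than $N/8$ constraints. The
clusters contain at least $|Y|/2>7N/16$ constraints in total. Distinct clusters are at
distance more than $2h$. Let $Y_0$ be a union of clusters with $N/8\le|Y_0|<N/4$. The
other clusters contain more than $N/8$ constraints.

Let $Y_i$ be the set of constraints within distance $2i$ of $Y_0$. It contains $Y_0$
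and misses the other clusters, which gives the first property. Two neighbours of a
variable are at distance at most two, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A call of the algorithm receives an instance with $N$ constraints. If $N=0$, it returns
the empty set. Otherwise it builds a branching tree, with $N$ kept fixed. Each node of
the tree is handled by the first rule that applies.
\begin{enumerate}
\item If the current instance is infeasible, abandon the node. To test this, check
whether the set of all remaining variables is a solution.
\item If some $Z=B_R(y)$ has at least $N/8$ elements, enumerate the short paths and find
a variable $x$ as in Lemma~\ref{heavy}. Create one child that takes $x$ and one that
discards it.
\item Otherwise apply Lemma~\ref{cuts}. For each $i$, call the algorithm on the
restrictions to $Y_i$ and to $Y\setminus Y_i$. The union of the two answers and of the
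variables taken on the way to this node is a candidate.
\end{enumerate}
The call returns a candidate of least weight. Every candidate is a solution, because
each remaining constraint has its remaining demand met in one of the two restrictions.
The number of constraints falls by a factor $7/8$ from one call to the next. So after
$\Delta$ levels no constraint remains.

\emph{Approximation.} We show by induction that a call with at most $j$ levels remaining
has ratio at most $(1+1/h)^j$. Let $D$ be an optimal solution of its instance. Follow
the branch that takes a variable exactly when it belongs to $D$. This branch is never
abandoned. It ends at a node where a set $T\subseteq D$ has been taken and where
$D\setminus T$ is a solution.

By Lemma~\ref{cuts}, for some $i$ the variables of $D\setminus T$ split by $Y_i$ have
weight at most $w(D\setminus T)/h$. The members of $D\setminus T$ with a neighbour in
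$Y_i$ solve the first restriction. Those with a neighbour outside $Y_i$ solve the
second. So the two optima add up to at most $(1+1/h)\,w(D\setminus T)$, and the claim
follows. The final ratio is at most
$(1+1/h)^\Delta\le e^{\varepsilon/2}\le1+\varepsilon$.

\emph{Running time.} Consider the branching tree of one call. Let $\Omega(s,t)$ be the
total mass of the short $s$--$t$ paths, and put
\[
\Phi=\sum_{(s,t)\in Y^2}\ln\bigl(1+\Omega(s,t)\bigr).
\]
Since $\Omega(s,t)\le(nd)^L$, we have $0\le\Phi\le2N^2L\ln(nd)$. Taking or discarding a
variable increases no term of $\Phi$.

Suppose that rule~2 takes $x$. Every short path touched by $x$ disappears, or has its
mass multiplied by at most $1-1/d$. For $s,t\in Z$, let $p_{st}$ be the fraction of
$\Omega=\Omega(s,t)$ that comes from such paths. As $\Omega\ge1$, the term of $(s,t)$
falls by at least
\[
\frac{p_{st}\,\Omega/d}{1+\Omega}\ \ge\ \frac{p_{st}}{2d}.
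\]
By the choice of $x$, we have $\sum p_{st}\ge\theta|Z|^2\ge\theta N^2/64$. So $\Phi$ falls
by at least $\theta N^2/(128d)$. Each branch therefore takes at most
\[
K=\lceil256\,dL\ln(nd)/\theta\rceil=O\bigl(d\,L^{2/\gamma}\log(nd)\bigr)
\]
variables. A branch has length at most $n$, so the tree has at most $(n+1)^{K+1}$ nodes.
Each node uses $n^{O(L)}$ arithmetic operations and makes at most $2h$ calls. With
$\Delta$ levels of recursion, the total is $2^{O(K\log^2n)}$, as stated.
\end{proof}

Combining Theorem~\ref{main} with Section~\ref{upper} gives the following. In each case
the algorithm needs only the incidence graph, the coefficients, the demands and the
weights.

\begin{cor}
The following minimum weight problems have a deterministic QPTAS.
\begin{enumerate}
\item $(r,s,t)$-domination for fixed $r,s,t$, and in particular MWDS, on every hereditary
class of boolean-width or tree-width $O(n^{1-\gamma})$.
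\item Dominating set, hitting set and set cover for disks, pseudo-disks and non-piercing
regions.
\item Covering vertices by balls of arbitrary radii, in edge-weighted graphs that exclude
a fixed minor.
\item Guarding finitely many points of a terrain from a finite set of positions.
\end{enumerate}
In the last three cases, each object may also ask to be covered a bounded number of times.
\end{cor}

\section{Vertex partitioning problems}

A \emph{$(\sigma,\rho)$-problem} asks for a smallest or largest set $D$ such that
$|N(v)\cap D|$ lies in $\sigma$ for $v\in D$ and in $\rho$ for $v\notin D$. A
\emph{$D_q$-problem} asks for a partition $V_1,\dots,V_q$ of the vertices such that
$|N(v)\cap V_j|\in D_q[i,j]$ whenever $v\in V_i$. All the sets $\sigma$, $\rho$ and
$D_q[i,j]$ are fixed, and each is finite or co-finite \cite{TP}. We call both kinds
vertex partitioning problems.

The \emph{$d$-neighbourhood} of $X\subseteq A$ is the function
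$y\mapsto\min(d,|N(y)\cap X|)$ on $\ov A$. For each vertex partitioning problem there is
a constant $d\ge2$ with the following property \cite{BTV13}. Given a decomposition in
which each side of each cut has at most $\nu$ distinct $d$-neighbourhoods, the problem
can be solved in time $(\nu n)^{O(1)}$. So it is enough to bound $\nu$.

\begin{defi}
The \emph{Delaunay graph} of $X\subseteq A$ has vertex set $X$, and has an edge $xx'$
whenever $N(y)\cap X=\{x,x'\}$ for some $y\in\ov A$.
\end{defi}

\begin{lem}\label{nec}
Let $(A,\ov A)$ have value at most $k$, and let $\delta\ge1$. Suppose that the Delaunay
graph of every $X\subseteq A$ has at most $\delta|X|$ edges. Then the subsets of $A$ have
at most $2^{O(kd^3\log(d\delta))}$ distinct $d$-neighbourhoods.
\end{lem}

\begin{proof}
We first show that every $X\subseteq A$ can be coloured with
$\chi=\lfloor2ed\delta\rfloor+1$ colours so that each $y\in\ov A$ sees at least
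$\min(d,|N(y)\cap X|)$ colours. This step follows \cite{HKS}, and uses the sampling
argument of \cite{CS}.

Call two vertices of $X$ \emph{linked} if they have a common neighbour $y\in\ov A$ with
$|N(y)\cap X|\le d$. Keep each vertex of $X$ independently with probability $1/d$. A
linked pair becomes an edge of the Delaunay graph of the sample with probability at least
$d^{-2}(1-1/d)^{d-2}\ge1/(ed^2)$. The expected number of edges is at most $\delta|X|/d$.
So there are at most $ed\delta|X|$ linked pairs, and some $x$ is linked to fewer than
$\chi$ vertices. Colour $X\setminus\{x\}$ by induction, and give $x$ a colour not used on
the vertices linked to it. A vertex $y$ with at most $d$ neighbours in $X$ now sees
distinct colours. Any other $y$ already sees $d$ colours in $X\setminus\{x\}$.

Next we hash the colours, as in colour coding \cite{AYZ}. A random map from the colours to
$\{1,\dots,d^2\}$ is injective on a given set of at most $d$ colours with probability at
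least $1/2$. By the union bound there are $\ell=O(d\log\chi)$ maps $g_1,\dots,g_\ell$ such
that every such set is mapped injectively by one of them. Let $X_{ij}$ be the set of
vertices of $X$ whose colour is sent to $j$ by $g_i$. For every $y\in\ov A$,
\[
\min(d,|N(y)\cap X|)=\min\Bigl(d,\ \max_i\,|\{j:y\in N(X_{ij})\}|\Bigr).
\]
Thus the $d$-neighbourhood of $X$ is determined by the $\ell d^2$ sets
$N(X_{ij})\cap\ov A$. Each of these has at most $2^k$ possible values.
\end{proof}

\begin{thm}\label{exact}
Given a decomposition of $G$ of width $k\ge2$, every vertex partitioning problem can be
solved in time $2^{O(k\log k)}n^{O(1)}$. If $G$ belongs to a fixed hereditary class of
boolean-width $O(n^{1-\gamma})$, the time is $2^{O(k)}n^{O(1)}$.
\end{thm}

\begin{proof}
A matching in a Delaunay graph gives an induced matching of the same size across the cut:
pair one end of each edge with the vertex $y$ that defines the edge. So a Delaunay graph
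has no matching of more than $k$ edges, and it has a vertex cover of size at most $2k$.
Lemma~\ref{nec} with $\delta=2k$ gives the first claim.

For the second claim we show that $\delta$ is bounded on the class. Let $J$ be a subcubic
subgraph of a Delaunay graph, with $p$ vertices. Take the variables $x^+$ for $x\in V(J)$,
and one defining constraint $y^-$ for each edge of $J$. In the incidence graph of MWDS on
$G$, these induce the graph obtained from $J$ by subdividing every edge once.
Theorem~\ref{boolsep} gives $\tw(J)=O(p^{1-\gamma})$.

Every graph of tree-width $\tau$ has a subcubic subgraph of tree-width
$\Omega(\tau/\mathrm{polylog}\,\tau)$ \cite{CC}. Hence every $p$-vertex subgraph of a
Delaunay graph has tree-width, and so a balanced separator, of size $O(p^{1-\gamma/2})$. In
a subgraph-closed class with such separators, the number of edges is at most a constant
times the number of vertices \cite{LRT}. So Lemma~\ref{nec} applies with constant $\delta$.
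\end{proof}

\begin{cor}
On every hereditary class of boolean-width $O(\log n)$, all vertex partitioning problems
are solvable in polynomial time, given a decomposition of width $O(\log n)$.
\end{cor}

\section{Lower Bounds}

We first show that the exponent $1-\gamma$ cannot be replaced by $1-o(1)$ in our
approximation scheme.

\begin{thm}
Let $g(n)=n^{o(1)}$ be a non-decreasing, polynomial time computable function with positive
integer values. Under ETH, there is a hereditary class of boolean-width $O(n/g(n))$ on
which Dominating Set has no approximation scheme with running time
$2^{(\log n/\varepsilon)^{O(1)}}$.
\end{thm}

\begin{proof}
For a cubic graph $F$ on $m$ vertices, put $j=g(m^2)$, and obtain $F'$ by subdividing each
edge $3j$ times. For large $m$, the graph $F'$ has at most $m^2$ vertices. Let the class
consist of the induced subgraphs of these graphs. An $n$-vertex member contains at most
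$n/(3j)$ complete subdivided edges, and breaking each of them leaves a forest. So its
tree-width and its boolean-width are $O(n/g(n))$.

Subdividing an edge three times raises the domination number by exactly one. So the
domination number of $F'$ exceeds that of $F$ by $3jm/2$, while that of $F$ is at least
$m/4$. Running a scheme on $F'$ with error $\varepsilon_0/(1+6j)$ estimates the domination
number of $F$ within $1+\varepsilon_0$, in time $2^{m^{o(1)}}$. For some constant
$\varepsilon_0>0$ this task is NP-hard \cite{AK}, so ETH would fail.
\end{proof}

Next we show that the first bound of Theorem~\ref{exact} is optimal. Maximum Induced
Matching is the $(\sigma,\rho)$-problem with $\sigma=\{1\}$ and $\rho=\mathbb N$.

\begin{thm}\label{lowexact}
Under ETH, Maximum Induced Matching cannot be solved in time $2^{o(k\log k)}n^{O(1)}$ given
a decomposition of width $k$. Nor can it be solved in time $n^{o(\log\log n)}$ given a
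decomposition of width at most $\log_2n$.
\end{thm}

\begin{proof}
Write $[p]=\{1,\dots,p\}$. Given a graph on $[p]\times[p]$, deciding whether some permutation
$\pi$ makes $\{(i,\pi(i)):i\in[p]\}$ independent has no $2^{o(p\log p)}$ algorithm under ETH
\cite{LMS}. Let $e_1,\dots,e_m$ be the edges of this graph that join different rows.

For $0\le t\le m+1$ and $i\in[p]$, create a clique $A_{t,i}\cup B_{t,i}$, where
$A_{t,i}=\{a_{t,i,j}:j\in[p]\}$ and $B_{t,i}=\{b_{t,i,j}:j\in[p]\}$. As exceptions, $A_{0,i}$
and $B_{m+1,i}$ are single vertices. Add the following edges:
\begin{enumerate}
\item $b_{0,i,j}\,b_{0,i',j}$ for $i\ne i'$;
\item $b_{t,i,j}\,a_{t+1,i,j'}$ for $0\le t\le m$ and $j\ne j'$;
\item $a_{t,i,j}\,b_{t,i',j}$ for $1\le t\le m$ and $i\ne i'$;
\item $a_{t,i,j}\,a_{t,i',j'}$ when $e_t$ joins $(i,j)$ and $(i',j')$.
\end{enumerate}
An induced matching has at most two vertices in each clique. So one with $p(m+2)$ edges has
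exactly two in each, with no edge between vertices chosen in different cliques. If both
chosen vertices lie in $A_{t,i}$, then by (2) two are chosen in $A_{t-1,i}$. Repeating this
gives two vertices in $A_{0,i}$, which is impossible. The same argument applies to
$B_{t,i}$. So one vertex is chosen from each of the sets.

Let $\alpha_t(i)$ and $\beta_t(i)$ be the last indices of the chosen vertices. By (1),
$\beta_0$ is a permutation $\pi$. By (2), $\alpha_{t+1}=\beta_t$. If $\alpha_t$ is a
permutation, then (3) forces $\beta_t=\alpha_t$. So all these maps equal $\pi$, and (4) shows
that $\pi$ is a solution. Conversely, choosing the vertices according to a solution $\pi$
gives an induced matching with $p(m+2)$ edges.

List the sets $A_{0,i}$ first, then the blocks $B_{t,i}\cup A_{t+1,i}$ in lexicographic order
of $(t,i)$, and then the sets $B_{m+1,i}$. Take the caterpillar decomposition of this order.
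The edges across a cut ending in block $(t,i)$ are covered by the following complete
bipartite subgraphs of the cut:
\begin{itemize}
\item $2p$ stars for the edges inside the block;
\item $4p$ subgraphs for the edges between $a$-vertices and $b$-vertices with first index $t$,
two for each row and each column, and $4p$ more for first index $t+1$;
\item $p$ subgraphs for (1), and one for (4).
\end{itemize}
The remaining cuts need at most $p$ stars. Every neighbourhood across a cut is a union of
sides of these subgraphs, so the width is at most $11p+1$. The graph has $O(p^6)$ vertices,
which proves the first claim. Adding isolated vertices until $n=2^{11p+1}$ proves the second.
\end{proof}

\section{Conclusion}

For hereditary classes, any strongly sublinear bound on boolean-width gives an approximation
scheme for weighted domination, and a logarithmic bound gives polynomial algorithms for all
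vertex partitioning problems. Both results rest on the tree-width of the subcubic induced
subgraphs of the incidence graph. The same condition holds for several geometric covering
problems. Two gaps remain: the scheme takes quasi-polynomial time, and the exact algorithms
need a decomposition.

\begin{qu}
Does MWDS have a polynomial time approximation scheme on disk graphs?
\end{qu}

\begin{qu}
Can MWDS be solved in polynomial time on every hereditary class of boolean-width $O(\log n)$
when no decomposition is given?
\end{qu}

\end{document}
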